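\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Competitive Information Disclosure on Matroids and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much a principal loses when the candidates he selects from
control what is disclosed about their qualities. Disclosure games
resemble all-pay auctions: an agent spends her prior mean on signals
whether or not they win, while the principal collects only the
posterior means of the winners. We extend the argument by which Chawla,
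Hartline and Sivan bound the effort wasted in a symmetric one-prize
contest, and show that the price of anarchy of disclosure is at most
$(3+\sqrt5)/2<2.62$ whenever the feasible sets form a matroid. The
priors may be arbitrary independent distributions and the utilities
arbitrary monotone functions. A constant, $22.19$, was known only for a
principal who may take any $k$ agents. Beyond matroids we determine the
order of the loss: with $n$ agents and an intersection of $d$ matroids,
the worst case is $\Theta(\min\{d,\sqrt n\})$. Finally, we show that an
equilibrium exists whenever the priors have no atoms, answering a
question of Banerjee, Munagala, Shen and Wang.
\end{abstract}

\section{Introduction}

Candidates often decide how they will be tested. A school chooses how
finely to grade its students, and a laboratory chooses which experiments
to run before it applies for funding. They cannot falsify the results,
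but they can choose the test that serves them best. Banerjee, Munagala,
Shen and Wang~\cite{BMSW26} recently showed that competition limits the
damage. If the principal may select any $k$ agents, then the worst-case
ratio of the full-information welfare to the equilibrium welfare lies
between $2$ and $22.19$. Many principals, however, cannot select just
any $k$ agents. A university has quotas for departments and for schools,
and an employer must assign those he hires to distinct jobs for which
they qualify. Two questions arise: (a) does the loss remain constant
under constraints of this kind, and if so is the constant small, and (b)
how large can it become under general constraints?

Our approach is to view disclosure as an {\em all-pay} auction in which
posterior means are the bids. An agent's expected posterior mean is
fixed by her prior, so whatever she spends on a losing signal is wasted.
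The principal's welfare is the sum of the winning bids alone. Chawla,
Hartline and Sivan~\cite{CHS12} studied this kind of waste in
crowdsourcing contests. They proved that with identically distributed
agents and one prize, the winning bid is in expectation at least half of
the sum of all bids. Their proof weights each bid by its probability of
winning and then uses two facts. A bid divided by its probability of
winning is non-decreasing, and the distribution of that probability is
known, because bidders can be indexed by a common quantile.

The first fact has an analogue for disclosure. The second is unavailable
on a matroid, where each agent faces different competition and there is
no common quantile. Our first result is a substitute for it. For every
matroid and all independent bids, a single convex function controls the
winning probabilities of the agents who are selected. It follows that
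the factor of two of~\cite{CHS12} holds in every equilibrium of every
matroid all-pay auction, with no symmetry assumption.

Our second and main result answers question (a). On every matroid, every
equilibrium of the disclosure game is within a factor
$(3+\sqrt5)/2\approx2.618$ of the full-information welfare. Nested
quotas and assignment to jobs are both matroid constraints. The lower
bound of $2$ from~\cite{BMSW26} applies here as well; we do not
determine the exact constant.

Our third result answers question (b) up to constant factors. For
intersections of $d$ matroids, the worst-case ratio is between $d$ and
$3d+1$. For every downward-closed constraint on $n$ agents it is at most
$1+\sqrt{3n}$, and this order is attained.

Bounds on equilibria are of use only when equilibria exist. They need
not exist when priors have point masses, and \cite{BMSW26} leave open
whether they exist for continuous priors and heterogeneous utilities.
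Our fourth result shows that they do, under every downward-closed
constraint.

\paragraph{Related Work.}
Commitment to a signaling scheme is the Bayesian persuasion model of
Kamenica and Gentzkow~\cite{KG11}. Competition between senders with
independent qualities was studied by Boleslavsky and Cotton~\cite{BC15},
Au and Kawai~\cite{AK20}, and Du et al.~\cite{DTWZ24}. The last two
papers prove that equilibria exist when the utility of being selected is
constant, for identical and non-identical priors respectively. Banerjee,
Kempe and Kleinberg~\cite{BKK21} bound the price of anarchy for two
agents who are restricted to threshold tests.

The closest work is~\cite{BMSW26}, whose model we adopt. Besides the
bounds quoted above, they prove a bound of $4$ for identical priors and
constant utilities. Their proofs use a core--tail decomposition and
deviations built from top quantiles. We also use top quantiles, but we
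split one signal at a time and do not decompose the prior.

Several of our tools have earlier relatives. Bounding the sum of the
agents' thresholds by the weight of the chosen set is standard in the
analysis of auction equilibria~\cite{LB10,HHT14}; it is what drives
Section~\ref{sec:beyond}. Sets of elements that a random set is likely
to span are central to contention resolution on
matroids~\cite{CVZ14,FSZ16}, although the inequalities needed there
differ from those of Lemma~\ref{lem:G}. Our existence proof follows the
approach of Simon and Zame~\cite{SZ90} and Jackson et
al.~\cite{JSSZ02}: pass to a limit of continuous games, and then show
that ties do not matter.

\section{Preliminaries}

\paragraph{Selection.}
There are $n$ agents and a downward-closed family of {\em feasible} sets
of agents. We assume that every singleton is feasible, since other
agents can be discarded. Agents have independent random {\em bids}
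$q_i\ge0$, and we write $q(S)=\sum_{i\in S}q_i$. The principal selects a
feasible set $I$ maximizing $q(I)$. Ties are resolved as a function of
the bids and of independent lottery numbers $\ell_i\sim U[0,1]$. The
expected sum of the winning bids is $W=\E[q(I)]$.

The {\em threshold} of agent $i$ is
\[
\theta_i=\max\{q(S): i\notin S,\ S\text{ feasible}\}
-\max\{q(S): i\notin S,\ S\cup\{i\}\text{ feasible}\}.
\]
It is a continuous function of the other bids. Agent $i$ belongs to some
maximizing set if and only if $q_i\ge\theta_i$, and to all of them if
$q_i>\theta_i$. Let
\[
X_i(\tau)=\Prb[\theta_i\le\tau]\qquad\text{and}\qquad
x_i=\Prb[i\in I\mid q_i,\ell_i].
\]
Thus $X_i$ is a fixed function and $x_i$ is a random variable. They
satisfy
\begin{equation}\label{eq:sandwich}
X_i(\tau)\le x_i\le X_i(q_i)\qquad\text{for all }\tau<q_i .
\end{equation}
We write $\bar x_i=\E[x_i\mid q_i]$ for the probability of selection
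before the lottery is drawn.

\paragraph{Matroids.}
When the feasible sets are the independent sets of a matroid, we write
$\rk$ for its rank function and set $\rk(D\mid V)=\rk(D\cup V)-\rk(V)$.
By submodularity this is non-increasing in $V$. The principal then runs
the greedy algorithm in decreasing order of bids, and orders equal bids
by lottery number. When any $k$ agents are feasible this is the uniform
tie-breaking of~\cite{BMSW26}.

Let $V_\tau=\{i:q_i>\tau\}$ and $r(\tau)=\E[\rk(V_\tau)]$. The set
$I\cap V_\tau$ is a basis of $V_\tau$, and therefore
\[
W=\int_0^\infty r(\tau)\,d\tau,\qquad
X_i(\tau)=\Prb\big[i\notin\spn(V_\tau\setminus\{i\})\big].
\]

\paragraph{All-pay auctions.}
In an all-pay auction, each agent has an independent private value for
being selected, and she pays her bid whether or not she is selected.
Following~\cite{CHS12}, the {\em utilization ratio} of a Bayes-Nash
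equilibrium is $\E[\sum_iq_i]/W$.

\paragraph{Disclosure.}
In the disclosure game of~\cite{BMSW26}, agent $i$ has a {\em quality}
$v_i\in[0,1]$, drawn independently from a known prior. Before learning
it, she commits to a {\em scheme}, which is a randomized map from $v_i$
to a signal $\sigma_i$. The principal knows the schemes and sees the
signals. He treats the posterior means $q_i=\E[v_i\mid\sigma_i]$ as
bids, so $W$ is the expected total quality of the agents he selects.
Agent $i$ receives $u_i(v_i)$ if she is selected and $0$ otherwise. Here
$u_i\ge0$ is continuous, non-decreasing, and positive on $(0,1]$. An
{\em equilibrium} is a profile of schemes from which no agent gains by
deviating.

Let $O$ be a feasible set of maximum total quality, and let
$\OPT=\E[\sum_{i\in O}v_i]$. The {\em price of anarchy} is the supremum
of $\OPT/W$ over equilibria. Let $z_i=\Prb[i\in O\mid\sigma_i]$. For
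$m\in[0,1]$, let $C_i(m)$ be the integral of $v_i$ over the top $m$
quantile of its posterior given $\sigma_i$. This random function is
continuous, concave and non-decreasing, with $C_i(0)=0$ and
$C_i(1)=q_i$. No event of conditional probability $z_i$ carries more
quality than the top $z_i$ quantile does, so
\begin{equation}\label{eq:opt}
\OPT\le\sum_i\E[C_i(z_i)].
\end{equation}

\section{Utilization on matroids}\label{sec:util}

Throughout this section and the next, the feasible sets form a matroid.
We begin with a lemma about the greedy algorithm, which involves no
incentives. To see what it says, take one prize and identically
distributed continuous bids. Then $x_i$ is a power of agent $i$'s
quantile, and the winner's $x_i$ is uniform on $[0,1]$. This is the
distribution that underlies the calculation in~\cite{CHS12}. In that
case the function $G$ below is
$G(a)=\max\{0,\,a-\Prb[\max_iq_i\le\tau]\}$.

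\begin{lemma}\label{lem:G}
Fix independent bids and a level $\tau\ge0$. There is a convex piecewise
linear function $G$ on $[0,1]$, with $G(0)=0$ and $G(1)=r(\tau)$, such
that for all but finitely many $a\in(0,1)$:
\begin{enumerate}
\item[(i)] $\E\,|\{i\in I: q_i>\tau,\ x_i<a\}|\le G(a)$;
\item[(ii)] $\E\,|\{i\in I: q_i\le\tau,\ X_i(\tau)<a\}|\le aG'(a)-G(a)$;
\item[(iii)] $|\{i\in S: X_i(\tau)<a\}|\le G'(a)$ for every independent
set $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V=V_\tau$ and define
\[
G(a)=\max_{D\subseteq[n]}\big\{a\cdot\rk(D)-\E[\rk(D\mid V)]\big\}.
\]
This is a maximum of finitely many linear functions, and $G(0)=0$. We
have $\rk(D)-\rk(D\mid V)\le\rk(V)$, with equality for $D=[n]$, so
$G(1)=r(\tau)$.

Let $G$ be differentiable at $a$, and let $D$ attain the maximum there.
Then $\rk(D)=G'(a)$ and $\E[\rk(D\mid V)]=aG'(a)-G(a)$. We claim that
every agent $i$ with $X_i(\tau)<a$ lies in $\spn(D)$. Otherwise, adding
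$i$ to $D$ would raise the first term of the objective by $a$ and the
second by $\Prb[i\notin\spn(D\cup V)]\le X_i(\tau)<a$. The claim gives
(iii) at once. The set $J$ counted in (ii) also lies in $\spn(D)$.
Moreover $J$ is disjoint from $I\cap V$, which is a basis of $V$, and
their union is independent. Hence
$|J|=\rk(J\mid V)\le\rk(D\mid V)$, which gives (ii).

For (i), we first merge each bid and its lottery number into one score.
Let $c_1,c_2,\dots$ be the points at which some bid has an atom, and set
\[
s_i=q_i+\sum_{k:\,c_k<q_i}2^{-k}+\ell_i\sum_{k:\,c_k=q_i}2^{-k}.
\]
The scores are independent and atomless, and almost surely the greedy
algorithm considers agents in decreasing order of score. Let
$V(s)=\{i:s_i>s\}$. Then $V=V(s_0)$ for
$s_0=\tau+\sum_{k:\,c_k\le\tau}2^{-k}$. The function
$\xi_i(s)=\Prb[i\notin\spn(V(s)\setminus\{i\})]$ is continuous and
non-decreasing, it tends to $1$, and $x_i=\xi_i(s_i)$ almost surely.

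Number the agents with $\xi_i(s_0)\le a$ as $1,\dots,k$, in such a way
that the levels $e_i=\max\{s\ge s_0:\xi_i(s)\le a\}$ satisfy
$e_1\ge\dots\ge e_k$. Set $e_{k+1}=s_0$ and $D_j=\{1,\dots,j\}$. Let
$J_j$ be the set of agents counted in (i) whose scores lie in
$(e_{j+1},e_j]$. Any counted agent $i$ has $i\le k$ and
$s_0<s_i\le e_i$. Thus the sets $J_j$ partition the counted agents, and
$J_j\subseteq D_j$.

We now follow the rank of $D_j$ that remains unspanned as the score
level falls. The agents in $J_j$ are selected after those in $V(e_j)$
have been considered, so $\rk(J_j\mid V(e_j))=|J_j|$. Since
$J_j\subseteq D_j\cap V(e_{j+1})$,
\begin{equation}\label{eq:consume}
\rk(D_j\mid V(e_j))=|J_j|+\rk(D_j\mid V(e_j)\cup J_j)
\ge|J_j|+\rk(D_j\mid V(e_{j+1})).
\end{equation}
Next, $\rk(D_j\mid V(e_j))-\rk(D_{j-1}\mid V(e_j))$ is the indicator of
the event $j\notin\spn(D_{j-1}\cup V(e_j))$. This event is impossible if
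$j\in\spn(D_{j-1})$, and in any case it has probability at most
$\xi_j(e_j)\le a$. Therefore
\begin{equation}\label{eq:enter}
\E[\rk(D_j\mid V(e_j))]\le\E[\rk(D_{j-1}\mid V(e_j))]
+a\big(\rk(D_j)-\rk(D_{j-1})\big).
\end{equation}
Combining \eqref{eq:consume} with \eqref{eq:enter} and summing over $j$,
\[
\sum_j\E|J_j|\le a\cdot\rk(D_k)-\E[\rk(D_k\mid V)]\le G(a).\qedhere
\]
\end{proof}

As a first application we remove both symmetry and the restriction to
one prize from the bound of~\cite{CHS12}. Its proof is also the pattern
for that of our main theorem.

\begin{theorem}\label{thm:util}
Every Bayes-Nash equilibrium of an all-pay auction on a matroid, with
independent values, has utilization ratio at most $2$.
\end{theorem}

\begin{proof}
Add parts (i) and (ii) of Lemma~\ref{lem:G} and integrate against
$da/a$. The right-hand side becomes $\int_0^1G'(a)\,da=r(\tau)$. Adding
the identity $\E|I\cap V_\tau|=r(\tau)$ gives
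\[
\E\Big[\sum_{i\in I:\,q_i>\tau}(1-\ln x_i)
-\sum_{i\in I:\,q_i\le\tau}\ln X_i(\tau)\Big]\le2r(\tau).
\]
Integrating over $\tau$, and conditioning the $i$th term on
$(q_i,\ell_i)$, we obtain
\begin{equation}\label{eq:entropy}
\sum_i\E\Big[x_i\Big(q_i(1-\ln x_i)
-\int_{q_i}^\infty\ln X_i(\tau)\,d\tau\Big)\Big]\le2W,
\end{equation}
where a term with $x_i=0$ is read as zero.

Now consider an agent with value $\nu$ who bids $q>0$ in equilibrium,
and drop the index $i$. She could bid zero, so $\nu\bar x\ge q$. She
could also bid just above any $\tau\ge q$, so
$\nu X(\tau)-\tau\le\nu\bar x-q$. Together these give
\[
X(\tau)\le\bar x+(\tau-q)/\nu\le\bar x\,\tau/q .
\]
Taking $\tau=q$ and using \eqref{eq:sandwich} shows that $x=\bar x$
almost surely. Her term in \eqref{eq:entropy} is therefore at least
\[
x\Big(q(1-\ln x)+\int_q^{q/x}\ln\frac{q}{x\tau}\,d\tau\Big)=q .
\]
Terms with $q=0$ are non-negative, and the theorem follows.
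\end{proof}

\paragraph{Tightness of Theorem~\ref{thm:util}.}
The constant is already needed for one prize and $n$ values drawn from
$U[0,1]$. As computed in~\cite{CHS12}, the bids then sum to
$\frac{n-1}{n+1}$ in expectation, while the expected winning bid is
$\frac{n-1}{2n}$.

\section{Disclosure on matroids}\label{sec:main}

We now prove the main result.

\begin{theorem}\label{thm:main}
On every matroid, for all independent priors and all monotone utilities,
the price of anarchy of the disclosure game is at most $(3+\sqrt5)/2$.
\end{theorem}

\paragraph{Incentives.}
In the all-pay auction, an agent's probability of winning could grow at
most in proportion to her bid. The same is true in the disclosure game,
but only up to the largest bid that her posterior allows her to reach.
The next lemma holds for every downward-closed constraint.

\begin{lemma}\label{lem:split}
In any equilibrium, the following holds almost surely for each agent
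$i$. If $\rho\in(0,1]$ and $c=C_i(\rho)>0$, then
\[
X_i(\tau)\le x_i\cdot\max\{1,\tau/c\}\qquad
\text{for all }0\le\tau<c/\rho .
\]
\end{lemma}

\begin{proof}
Drop the index $i$. We first show that almost surely
\begin{equation}\label{eq:split}
mX(\tau)\le\bar x\qquad\text{for all }m\in(0,1]\text{ and }\tau\ge0
\text{ with }m\tau<C(m).
\end{equation}
Since $C$ is continuous and $X$ is non-decreasing, it suffices to treat
one rational pair $(m,\tau)$ with $m<1$. Suppose that \eqref{eq:split}
fails for this pair on a set of signals of positive probability. On each
such signal $\sigma$, let the agent also reveal whether her quality is
in the top $m$ quantile of the posterior, randomizing at an atom if
necessary. The favorable signal has conditional probability $m$ and mean
$C(m)/m>\tau$, so it is selected with probability at least $X(\tau)$. As
$u$ is non-decreasing, the expectation of $u(v)$ given this signal is at
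least $\E[u(v)\mid\sigma]$. The latter is positive, because $C(m)>0$.
Her utility conditional on $\sigma$ thus rises from
$\bar x\,\E[u(v)\mid\sigma]$ to at least $mX(\tau)\E[u(v)\mid\sigma]$,
and her other signals are unaffected. This contradicts equilibrium.

We may replace $\bar x$ by $x$ in \eqref{eq:split}. If the posterior is
a point mass, then $m\tau<C(m)$ means $\tau<q$, and \eqref{eq:sandwich}
applies. Otherwise $C(m)>mq$ for all $m\in(0,1)$, so \eqref{eq:split}
gives $X(q)\le\bar x$. By \eqref{eq:sandwich}, $x=\bar x$ almost surely.

If $\tau<c$ then $\tau<q$, and the lemma follows from
\eqref{eq:sandwich}. If $c\le\tau<c/\rho$, then every
$m\in[\rho,c/\tau)$ satisfies $C(m)\ge c>m\tau$. Letting $m$ increase to
$c/\tau$ gives $X(\tau)\le x\tau/c$.
\end{proof}

\paragraph{Credits.}
Lemma~\ref{lem:split} says little about an agent who cannot reach high
bids. Such an agent may be optimal and yet almost never win, so her
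contribution to $\OPT$ cannot be charged to her own wins. We therefore
add to \eqref{eq:entropy} a third term, which comes from part (iii) of
Lemma~\ref{lem:G}, and we change the weights to make room for it.

Let $\varphi=(1+\sqrt5)/2$ and $\gamma=\varphi-1$. Then
$\varphi\gamma=1$ and $\varphi^2=\varphi+1=(3+\sqrt5)/2$. For
$x\in[0,1]$ define
\begin{align*}
A(x)&=1+\int_x^1a^{\gamma-1}\,da=\varphi^2-\varphi x^\gamma, &
B(x)&=\varphi\int_x^1a^{\gamma-1}\,da=\varphi^2(1-x^\gamma),\\
P(x)&=xA(x)=\varphi^2x-\varphi x^\varphi, &
F(x)&=\int_x^1B(a)\,da .
\end{align*}
The functions $A$, $B$ and $F$ are non-negative and decreasing, and
$A\ge B$. The golden ratio is chosen so that
\begin{equation}\label{eq:golden}
P'=B,\qquad P(1)=1,\qquad\text{and hence}\qquad P+F=1 .
\end{equation}

\begin{definition}
The {\em credit} of agent $i$ is the random variable
\[
K_i=\int_0^{q_i}x_iA(x_i)\,d\tau
+\int_{q_i}^\infty x_iB(X_i(\tau))\,d\tau
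+\int_0^\infty z_iF(X_i(\tau))\,d\tau .
\]
\end{definition}

The next two lemmas show that the credits can be paid for out of the
welfare, and that they cover the optimum.

\begin{lemma}\label{lem:budget}
For every profile of schemes, $\sum_i\E[K_i]\le\varphi^2W$.
\end{lemma}

\begin{proof}
Fix $\tau$. The expected sum over $i$ of the integrands at $\tau$ is
\[
\E\Big[\sum_{i\in I:\,q_i>\tau}A(x_i)
+\sum_{i\in I:\,q_i\le\tau}B(X_i(\tau))
+\sum_{i\in O}F(X_i(\tau))\Big].
\]
Write $A$, $B$ and $F$ in their integral forms, and apply the three
parts of Lemma~\ref{lem:G} to the three sums. The expression is at most
\begin{align*}
&r(\tau)+\int_0^1\Big(a^{\gamma-1}G+\varphi a^{\gamma-1}(aG'-G)
+\varphi^2(1-a^\gamma)G'\Big)\,da\\
&\qquad=r(\tau)+\varphi^2\int_0^1G'\,da
-\int_0^1\big(\gamma a^{\gamma-1}G+a^\gamma G'\big)\,da .
\end{align*}
The last integrand is the derivative of $a^\gamma G(a)$, so both
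integrals equal $G(1)=r(\tau)$. The bound is thus $\varphi^2r(\tau)$,
and integrating over $\tau$ gives the lemma.
\end{proof}

\begin{lemma}\label{lem:cover}
In any equilibrium, $K_i\ge C_i(z_i)$ almost surely.
\end{lemma}

\begin{proof}
Drop the index $i$. Let $\rho=\max\{x,z\}$ and $c=C(\rho)$, so that
$C(z)\le c\le q$. We may assume that $c>0$, and we show that $K\ge c$.
Set $t=c/\rho$ and $y=x/\rho\le1$. By Lemma~\ref{lem:split}, for
$\tau<t$ we have
\[
X(\tau)\le\max\{x,\,x\tau/c\}\le y .
\]

Consider the first two integrals in $K$ together. For $\tau<c$ the
integrand is $P(x)$. For $c\le\tau<t$ it is at least $xB(x\tau/c)$. When
$\tau\ge q$ this follows from the bound on $X(\tau)$, and when $\tau<q$
it follows from $A(x)\ge B(x)\ge B(x\tau/c)$. By \eqref{eq:golden}, the
two integrals therefore sum to at least
\[
cP(x)+\int_c^txB(x\tau/c)\,d\tau
=cP(x)+c\big(P(y)-P(x)\big)=cP(y).
\]
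The third integral is at least $ztF(y)$.

If $z\ge x$, then $zt=c$ and $K\ge c\,(P(y)+F(y))=c$. If $z<x$, then
$y=1$ and $K\ge cP(1)=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:opt} and the last two lemmas,
$\OPT\le\sum_i\E[K_i]\le\varphi^2W$.
\end{proof}

\paragraph{Tightness of Theorem~\ref{thm:main}.}
For one prize and identical Bernoulli priors, \cite{BMSW26} show that
the ratio can approach $2$. Theorem~\ref{thm:main} is therefore within a
factor $1.31$ of the best possible bound for matroids. We do not claim
that its constant is optimal.

\section{Beyond matroids}\label{sec:beyond}

Lemma~\ref{lem:G} has no counterpart for general constraints, but
Lemma~\ref{lem:split} remains valid. Here we combine it with the
agents' expected thresholds. Recall that every downward-closed family is
an intersection of matroids, with one matroid for each minimal
infeasible set.

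\begin{lemma}\label{lem:threshold}
In any equilibrium, under any downward-closed constraint, almost surely
\[
C_i(z_i)\le x_iq_i+(z_i+2x_i)\,\E[\theta_i].
\]
\end{lemma}

\begin{proof}
Define $\rho$, $c$, $t$ and $y$ as in the proof of
Lemma~\ref{lem:cover}, again assuming that $c>0$. Since $x=y\rho$ and
$c=\rho t$, Lemma~\ref{lem:split} gives
\[
\E[\theta]\ge\int_0^t\big(1-y\max\{\rho,\tau/t\}\big)\,d\tau
=t\Big(1-\frac{y(1+\rho^2)}2\Big).
\]
Also $xq\ge y\rho c$.

If $z<x$, then $y=1$, and the right-hand side of the lemma is at least
$c(\rho+1-\rho^2)\ge c$. If $z\ge x$, it is at least $c$ times
\[
y\rho+(1+2y)\Big(1-\frac{y(1+\rho^2)}2\Big).
\]
This expression is concave in $\rho$. It equals $1+\frac32y-y^2$ at
$\rho=0$ and $1+2y-2y^2$ at $\rho=1$, and both values are at least $1$.
In either case the right-hand side is at least $c\ge C(z)$.
\end{proof}

\begin{theorem}\label{thm:general}
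With $n$ agents and an intersection of $d$ matroids, the price of
anarchy of the disclosure game is at most $1+\min\{3d,\sqrt{3n}\}$.
\end{theorem}

\begin{proof}
We first show that, for all bids and every feasible set $S$,
\begin{equation}\label{eq:perm}
\sum_{i\in S}\theta_i\le d\cdot q(I).
\end{equation}
Fix the $h$th matroid. If $i\in I$, let $\beta_h(i)=q_i$. If
$i\notin I$ and $I\cup\{i\}$ is independent in this matroid, let
$\beta_h(i)=0$. Otherwise let $\beta_h(i)$ be the smallest bid, other
than $i$'s, in the circuit of $I\cup\{i\}$. For $i\notin I$, removing
these cheapest agents from $I$ makes room for $i$ in every matroid, so
$\theta_i\le\sum_h\beta_h(i)$. The same holds for $i\in I$, because then
$\theta_i\le q_i$. Every agent with $\beta_h(i)>\tau\ge0$ is spanned by
$I\cap V_\tau$ in the $h$th matroid, so $S$ contains at most
$|I\cap V_\tau|$ such agents. Integrating over $\tau$ gives
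$\sum_{i\in S}\beta_h(i)\le q(I)$, and \eqref{eq:perm} follows.

Thus $\sum_{i\in S}\E[\theta_i]\le dW$ for each fixed feasible $S$.
Averaging $S$ over the distribution of $O$, and separately over that of
$I$, we get $\sum_i\E[z_i+2x_i]\,\E[\theta_i]\le3dW$. As
$\sum_i\E[x_iq_i]=W$, inequality \eqref{eq:opt} and
Lemma~\ref{lem:threshold} give $\OPT\le(1+3d)W$.

For the other bound, note that $\theta_i\le q(I)$, so
$\E[\theta_i]\le W$. The quantity $C_i(z_i)-x_iq_i$ is then at most
$(z_i+2x_i)W$ by Lemma~\ref{lem:threshold}, and it is also at most
$q_i$. Hence it is at most the geometric mean of these two bounds. By
the Cauchy--Schwarz inequality,
\[
\OPT-W\le\sum_i\E\Big[\sqrt{Wq_i(z_i+2x_i)}\Big]
\le\Big(nW\sum_i\E[q_i(z_i+2x_i)]\Big)^{1/2}.
\]
Finally, $\sum_i\E[q_iz_i]=\E[q(O)]\le W$. The last sum is therefore at
most $3W$, and $\OPT\le(1+\sqrt{3n})W$.
\end{proof}

\paragraph{Tightness of Theorem~\ref{thm:general}.}
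Take one incumbent, whose quality is always $1$, and $d$ groups of $m$
challengers. Each challenger has quality $1/(1+dp)$ with probability
$p$, and $0$ otherwise. The principal may select either the incumbent
alone or at most one challenger from each group. This constraint is an
intersection of $d$ partition matroids, the $h$th of which allows at
most one agent from among the incumbent and the $h$th group.

Suppose that nobody discloses anything. Whatever scheme one challenger
deviates to, the bids of any feasible set of challengers sum to at most
$(1+(d-1)p)/(1+dp)<1$. The incumbent is then always selected. So silence
is an equilibrium for all utilities, and it has $W=1$, whereas
\[
\OPT\ge\frac{d\,\big(1-(1-p)^m\big)}{1+dp}.
\]
As $p\to0$ and $pm\to\infty$, this bound tends to $d$. With $p=1/d$ and
$m=d$, there are only $d^2+1$ agents and it is at least $(1-1/e)d/2$.
Given $n\ge2$ and $d$, we use this last instance with
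$\min\{d,\lfloor\sqrt{n-1}\rfloor\}$ groups, and add agents of quality
zero and free matroids as needed. We obtain the following corollary.

\begin{corollary}
The worst-case price of anarchy over intersections of $d$ matroids lies
between $d$ and $3d+1$. With $n$ agents it is
$\Theta(\min\{d,\sqrt n\})$. Over all downward-closed constraints on $n$
agents it is $\Theta(\sqrt n)$.
\end{corollary}

\section{Existence of equilibrium}

Payoffs in the disclosure game are discontinuous at ties. The deviation
used in Lemma~\ref{lem:split} also deals with this difficulty. If an
agent's prior has no atoms, then she can raise any bid that she makes
with positive probability, at an arbitrarily small cost, by disclosing
her worst outcomes. This leads to the following theorem, whose proof is
in Appendix~\ref{sec:app}.

\begin{theorem}\label{thm:exist}
If the priors have no atoms, then under every downward-closed constraint
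the disclosure game has a profile of schemes that is an equilibrium for
every tie-breaking rule.
\end{theorem}

Combined with Theorem~\ref{thm:main}, this shows that on a matroid with
atomless priors an equilibrium exists, and that every equilibrium
obtains more than $38\%$ of the full-information welfare.

\appendix
\section{Proof of Theorem~\ref{thm:exist}}\label{sec:app}

A scheme affects payoffs only through the joint law of $(v_i,q_i)$. The
possible laws are the probability measures on $[0,1]^2$ whose first
marginal is the prior and which satisfy $\E[(v_i-q_i)g(q_i)]=0$ for
every continuous $g$. They form a non-empty convex set $\Pi_i$ that is
compact in the weak topology.

\paragraph{A limit of noisy games.}
For $\varepsilon>0$, let the principal maximize with respect to the bids
$q_i+\varepsilon\eta_i$, where the $\eta_i$ are independent and uniform
on $[0,1]$. For each vector $q$ the maximizer is almost surely unique,
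so the selection probabilities are continuous in $q$. Payoffs are then
continuous on $\prod_i\Pi_i$ and linear in each agent's own strategy. A
game with such payoffs, on non-empty compact convex subsets of locally
convex spaces, has an equilibrium~\cite{Gli52}. Let $\pi^\varepsilon$ be
one.

Along some sequence $\varepsilon\to0$, the joint law of the qualities,
the bids and the selected set converges weakly. Denote a sample from the
limit by $(v,q,I^*)$. The pairs $(v_i,q_i)$ are independent, with laws
$\pi_i\in\Pi_i$. The set selected in the noisy game is within
$n\varepsilon$ of optimal for $q$, so $I^*$ maximizes $q(\cdot)$ almost
surely. The equilibrium payoffs converge to
$U_i=\E[u_i(v_i)\one\{i\in I^*\}]$.

\paragraph{Deviations.}
Let $\theta_i$ be agent $i$'s threshold against $\pi_{-i}$. For
$\pi'\in\Pi_i$, draw $(v',q')$ from $\pi'$ independently of $\theta_i$,
and define
\[
L_i(\pi')=\E\big[u_i(v')\one\{q'>\theta_i\}\big],\qquad
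H_i(\pi')=\E\big[u_i(v')\one\{q'\ge\theta_i\}\big].
\]
In the noisy game, a deviator is selected whenever $q'$ exceeds her
threshold against the others' noisy bids. The threshold is continuous in
those bids, so the integrand of $L_i$ is bounded and lower
semicontinuous. Passing to the limit in the equilibrium condition gives
$U_i\ge L_i(\pi')$ for all $\pi'\in\Pi_i$.

We next show that $U_i\ge H_i(\pi')$ as well. Conditional on an atom of
$q'$, the law of $v'$ is absolutely continuous with respect to the
prior, and so it has no atoms. At every atom of $q'$, let the agent also
disclose whether $v'$ lies in the bottom $\delta$ quantile of this law.
On the remaining $1-\delta$ of the mass, her bid strictly increases.
Away from the atoms of $q'$, the event $q'=\theta_i$ has probability
zero by independence. The resulting law $\pi''\in\Pi_i$ therefore
satisfies $L_i(\pi'')\ge H_i(\pi')-\delta\,u_i(1)$. Letting $\delta\to0$,
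\begin{equation}\label{eq:upper}
U_i\ge H_i(\pi')\qquad\text{for all }\pi'\in\Pi_i .
\end{equation}

\paragraph{Absence of ties.}
Apply \eqref{eq:upper} with $\pi'=\pi_i$. The event $i\in I^*$ implies
$q_i\ge\theta_i$. Also $u_i(v_i)>0$ almost surely, because the prior has
no atom at zero. Hence the events $i\in I^*$ and $q_i\ge\theta_i$
coincide almost surely. In other words, $I^*$ contains every agent who
belongs to some maximizing set. All bids are almost surely positive,
since $v_i>0$ and $\E[v_i\mid q_i]=q_i$. No proper subset of $I^*$ is
then maximizing, so $I^*$ is almost surely the only maximizing set.

Under any tie-breaking rule, the profile $\pi$ therefore gives agent $i$
the payoff $U_i$. A deviation to $\pi'$ gives her at most $H_i(\pi')$,
which is at most $U_i$ by \eqref{eq:upper}. Thus $\pi$ is an
equilibrium. \qed

\end{document}
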